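\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GARI}{\mathsf{GARI}(\mathcal F_{\mathsf{ser}})}
\newcommand{\ASTR}{\mathsf{ASTR}}
\newcommand{\yb}{\mathsf{yb}}
\newcommand{\asbal}{\mathsf{as}+\mathsf{bal}}
\newcommand{\ma}{\mathsf{ma}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\Li}{\mathsf{Li}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

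\title{Associators and the Yang--Baxter equation in mould theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moulds, associators, Yang--Baxter equation, multiple zeta values}
\subjclass[2020]{Primary 16T25, Secondary 11M32}

\begin{document}

\begin{abstract}
By attaching an identity between nested sums to each solution of the quantum
Yang--Baxter equation with spectral parameter, we introduce a set $\GARI_\yb$ of
moulds. We prove that, up to constant moulds, it is Drinfeld's associator set.
No shuffle relation is assumed. Consequently this one identity generates all
relations among motivic multiple zeta values. Its most degenerate case is the
harmonic product relation. Another case shows that the drop-one relations of
Hirose, Maesaka, Seki and Watanabe hold for every associator, and so are motivic.
\end{abstract}

\maketitle
{\small \tableofcontents}

\setcounter{section}{-1}
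\section{Introduction}
Multiple zeta values (MZVs) are both iterated integrals and nested sums.
Drinfeld's pentagon equation \cite{Dr} comes from the integrals. So do its
reformulations, the confluence relations \cite{HS,F22} and the balance condition
on moulds of Furusho, Hirose and Komiyama \cite{FHK}. By Brown's theorem \cite{B}
and the recent proof of the Deligne--Drinfeld conjecture \cite{O} (see also
\cite{W,H}), it yields all relations among motivic MZVs. The sums give the harmonic
product relation, which is one half of the double shuffle relations \cite{E,R},
and the drop-one relations \cite{HMSW}. Associators satisfy the former \cite{F11},
and \cite{FHK} extends this to an embedding of the mould-theoretic associator set
into \'Ecalle's set.

The aim of this paper is to find the relation on the side of the sums that is
\emph{equivalent} to the pentagon equation. For a series
$R(u)=1+\sum_{k\geq1}r_ku^{-k}$ with non-commuting coefficients and a family of
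scalars $Z(k_1,\dots,k_d)$, put
\begin{equation}\label{eq:bracket}
Z[R]=1+\sum_{d\geq1}\sum_{k_1,\dots,k_d\geq1}Z(k_1,\dots,k_d)\,r_{k_1}\cdots r_{k_d}.
\end{equation}
For MZVs this is a regularized value of $R(1)R(2)R(3)\cdots$. Suppose that three
such series satisfy the Yang--Baxter equation
\begin{equation}\label{eq:YB}
R_1(u)R_3(u+v)R_2(v)=R_2(v)R_3(u+v)R_1(u).
\end{equation}
The relation in question is
\begin{equation}\label{eq:main}
Z[R_3R_2]\,Z[R_1]=Z[R_3R_1]\,Z[R_2]\,C,
\end{equation}
where $C$ is a series in the coefficients of $u^{-1}$ in $R_1,R_2,R_3$ only.
We obtain the following:
\begin{itemize}
\item The universal algebra of \eqref{eq:YB} is dual to a space of pairs of
two-variable polylogarithms (Theorem \ref{thm:dual}).
\item The identity \eqref{eq:main} characterizes associators
(Theorem \ref{thm:main}). In the language of moulds,
\[
\GARI_\yb=\GARI_{\asbal}\times\{\text{constant moulds with constant term }1\}.
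\]
\item It generates all relations among motivic MZVs (Corollary \ref{cor:motivic}).
\item Its case $R_2=1$ is the harmonic product relation (Corollary \ref{cor:stuffle}).
\item Every associator satisfies the drop-one relations (Corollary \ref{cor:drop}).
\end{itemize}
We do not prove that the double shuffle relations imply the pentagon equation.
Our results turn that conjecture into the assertion that, for symmetral moulds,
the solutions with $R_2=1$ suffice. We also treat only moulds with values in formal
power series, and not the general families of functions of \cite{FHK}.

Several ideas are borrowed. Pairing the pentagon equation with two-variable
polylogarithms is the method of \cite{F11}. The lattice in \S\ref{ss:pairs} is
that of the quantum KZ equation \cite{FR}. Passing to it is a Mellin transform, in
the spirit of the convolution approach to the harmonic coproduct \cite{EF,M}. The
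solution in \S\ref{ss:drop} is a refactorization of the kind used in \cite{Bo}.

\section{Preparation}
In \S\ref{ss:review} we fix the notation for associators and moulds. The
Yang--Baxter algebra and the set $\GARI_\yb$ are introduced in \S\ref{ss:Y}. The
polylogarithms used later are constructed in \S\ref{ss:polylog}. Throughout, $K$ is
a commutative $\Q$-algebra, and a hat means completion by degree after extending
scalars to $K$.

\subsection{Review on associators and moulds}\label{ss:review}
We follow the conventions of \cite{FHK}. Let $\mathfrak t_4$ be the infinitesimal
braid Lie algebra on $t_{ij}$ $(0\leq i<j\leq3)$, and put
\[
S_0=t_{01},\quad T_0=t_{02},\quad D=t_{12},\quad S_1=t_{13},\quad T_1=t_{23},
\quad H=S_0+T_0+D.
\]
Let $\ASTR(K)$ be the set of group-like $\varphi\in K\lla f_0,f_1\rra$ without
linear terms such that
\begin{equation}\label{eq:pent}
\varphi(T_0+D,T_1)\,\varphi(S_0,S_1+D)
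=\varphi(S_0,D)\,\varphi(S_0+T_0,S_1+T_1)\,\varphi(D,T_1).
\end{equation}

In an algebra $K\lla f_0,g_1,\dots,g_l\rra$, a dagger denotes the kernel of the
derivation $f_0\mapsto1$, $g_i\mapsto0$. We use two facts from \cite[\S1.7]{FHK}.
\begin{itemize}
\item[($\dagger1$)] This kernel is a Hopf subalgebra. It contains the $g_i$ and all
group-like series without linear terms.
\item[($\dagger2$)] It maps bijectively onto the quotient by the right ideal
generated by $f_0$.
\end{itemize}

For an index $\bk=(k_1,\dots,k_d)$, possibly empty, put
$e_\bk(X,Y)=(-1)^dYX^{k_1-1}\cdots YX^{k_d-1}$. For $\varphi\in K\lla f_0,f_1\rra$
with constant term $1$, define $Z_\varphi(\bk)$ by
\[
\varphi\equiv\sum_\bk Z_\varphi(\bk)\,e_\bk(f_0,f_1)\mod f_0K\lla f_0,f_1\rra.
\]
We write $\varphi[R]$ for $Z_\varphi[R]$. For the KZ associator, $Z_\varphi(\bk)$ is
the shuffle regularization of $\sum_{0<n_1<\dots<n_d}n_1^{-k_1}\cdots n_d^{-k_d}$.

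The map $\ma$ of \cite{FHK} is an algebra isomorphism from
$\Q\lla f_0,f_1\rra^\dagger$ onto the moulds with values in formal power series.
It sends series in $f_1$ to constant moulds, and $\ASTR(\Q)\cdot\exp\Q f_1$ onto
$\GARI_{\asbal}$. The $Z_\varphi(\bk)$ are, up to sign, the coefficients of the
swapped mould:
\[
\swap(\ma\,\varphi)(v_1,\dots,v_d)
=(-1)^d\sum_\bk Z_\varphi(\bk)\,v_d^{k_1-1}\cdots v_1^{k_d-1}.
\]

\subsection{The Yang--Baxter algebra}\label{ss:Y}
\begin{defn}
(1). Let $\cY$ be the graded $\Q$-algebra with generators $r_{i,k}$ of degree $k$
$(i=1,2,3$; $k\geq1)$ and the following relations: the series
$R_i(u)=1+\sum_kr_{i,k}u^{-k}$ satisfy \eqref{eq:YB} in $\cY_n\otimes\Q(u,v)$ for
every degree $n$. Put $\tau_i=r_{i,1}$, and let $\cY^0$ be the subalgebra generated
by $\tau_1,\tau_2,\tau_3$.

(2). A series $\varphi\in K\lla f_0,f_1\rra^\dagger$ with constant term $1$ is
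\emph{Yang--Baxter} if there is $C\in\widehat{\cY^0}$ such that
\[
\varphi[R_3R_2]\,\varphi[R_1]=\varphi[R_3R_1]\,\varphi[R_2]\,C
\quad\text{in }\widehat\cY.
\]
Here $R_3R_i$ is the series $R_3(u)R_i(u)$. For $K=\Q$, let $\GARI_\yb$ be the image
under $\ma$ of the set of Yang--Baxter series.
\end{defn}

The identity then holds for every solution of \eqref{eq:YB} in a graded algebra.

\begin{lem}\label{lem:Y}
{\rm(1).} $\tau_2+\tau_3$ commutes with $R_1(u)$, and $\tau_1+\tau_3$ commutes with
$R_2(u)$.

{\rm(2).} $\cY$ is spanned by the products of a word in the $r_{2,k}$ with a word in
the $r_{1,k}$ and $r_{3,k}$. Hence its Hilbert series is coefficientwise at most
\[
h(z)=\frac{1-z}{1-2z}\cdot\frac{1-z}{1-3z}.
\]
\end{lem}

\begin{proof}
(1). Expand \eqref{eq:YB} to first order at $v=\infty$, respectively $u=\infty$.

(2). Put $w=u+v$, $x_1=R_1(u)-1$, $x_2=R_2(v)-1$ and $x_3=R_3(w)-1$. Then
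\eqref{eq:YB} reads
\[
[x_1,x_2]+[x_3,x_2]=[x_3,x_1]+x_2x_3x_1-x_1x_3x_2.
\]
The functions $u^{-j}v^{-k}$ and $w^{-j}v^{-k}$ $(j,k\geq1)$ are linearly
independent. By partial fractions in $u$, each $u^{-a}w^{-c}$ with $a,c\geq1$ is a
linear combination of them. Comparing coefficients, we express
$[r_{1,j},r_{2,k}]$ and $[r_{3,j},r_{2,k}]$ by words which contain either no letter
$r_{2,b}$ or exactly one, with $b<k$. Filter $\cY$ by the sum of the indices $b$ of
the letters $r_{2,b}$ in a word. In the associated graded algebra the $r_{2,k}$
commute with the other generators, and the claim follows.
\end{proof}

\begin{eg}
Assume $Z(1,\dots,1)=0$ and put $p_i=r_{i,2}$. In degree $3$, \eqref{eq:YB} gives
$[\tau_1+\tau_2,p_3]=0$ and $[\tau_1,p_3]\equiv[\tau_3,p_2-p_1]$ modulo $\cY^0$. The
degree $3$ part of $Z[R_3R_2]Z[R_1]-Z[R_3R_1]Z[R_2]$ is therefore congruent to
\[
\bigl(Z(3)+Z(1,2)+Z(2,1)\bigr)\bigl((p_2-p_1)\tau_3+p_3(\tau_2-\tau_1)\bigr)
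+\bigl(Z(3)-Z(1,2)\bigr)[\tau_1,p_3].
\]
The second coefficient is Euler's relation. Together with the first, it gives the
shuffle relation $Z(2,1)+2Z(1,2)=0$.
\end{eg}

\subsection{Two-variable polylogarithms}\label{ss:polylog}
Let $\mathfrak t\subset\mathfrak t_4$ be generated by $S_0,T_0,D,S_1,T_1$. It is a
complement to the center. Let $\mathfrak h\simeq\mathfrak t_3$ be generated by
$S_0,T_0,D$, and let $\mathfrak f$ be generated by $H,S_1,T_1$. Recall that
$\mathfrak t_4$ is the semidirect product of $\mathfrak h$ with the free Lie algebra
on $t_{03},t_{13},t_{23}$. Projecting along the center, we see that $\mathfrak f$ is
an ideal of $\mathfrak t$, free on $H,S_1,T_1$, and that
$\mathfrak t=\mathfrak h+\mathfrak f$ and $\mathfrak h\cap\mathfrak f=\Q H$.

Consider the graded right module $\cN=U\mathfrak t/\mathfrak h\,U\mathfrak t$, and
let $\varepsilon$ be the class of $1$. By the Poincar\'e--Birkhoff--Witt theorem,
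\begin{equation}\label{eq:N}
\cN\simeq\Q\langle H,S_1,T_1\rangle/H\,\Q\langle H,S_1,T_1\rangle.
\end{equation}
Put $\cN_\Delta=\varepsilon\,\Q\langle H,S_1+T_1\rangle$. Since $D$ commutes with $H$
and $S_1+T_1$, we have $\cN_\Delta D=0$. By \eqref{eq:N}, the Hilbert series of $\cN$
and $\cN_\Delta$ are $\frac{1-z}{1-3z}$ and $\frac{1-z}{1-2z}$.

Let $\cB$ be the graded dual of $\cN$. It is a left $U\mathfrak t$-module, on which
the generators lower the degree. Let $\cB_\Delta\subset\cB$ be the annihilator of
$\cN_\Delta$. It contains $D\cB$ and is stable under $H$ and $S_1+T_1$.

Put $\theta_s=s\partial_s$, $\theta_t=t\partial_t$, $\theta=\theta_s+\theta_t$ and
\[
\Omega_s=S_0+\frac{sD}{s-t}+\frac{sS_1}{s-1},\qquad
\Omega_t=T_0+\frac{tD}{t-s}+\frac{tT_1}{t-1}.
\]
This is the KZ connection for the points $0,s,t,1$. It is flat:
$[\Omega_s,\Omega_t]=0$ and $\theta_s\Omega_t=\theta_t\Omega_s$. We write
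$\Li_\bk(t)=\sum_{0<n_1<\dots<n_d}t^{n_d}n_1^{-k_1}\cdots n_d^{-k_d}$. These series
are linearly independent.

\begin{lem}\label{lem:B}
There is a linear map $\cB\to\Q[[s,t]]$, $f\mapsto f(s,t)$, with the following
properties. We use it to regard elements of $\cB$ as power series.

{\rm(1).} $\theta_sf=\Omega_sf$, $\theta_tf=\Omega_tf$ and
$f(0,0)=\langle\varepsilon,f\rangle$.

{\rm(2).} $f(0,t)=\sum_\bk\langle\varepsilon e_\bk(T_0+D,T_1),f\rangle\Li_\bk(t)$.
Moreover $f(t,t)=0$ if $f\in\cB_\Delta$.

{\rm(3).} The induced map from $\Q(s,t)\otimes\cB$ to the fraction field of
$\Q[[s,t]]$ is injective.
\end{lem}

\begin{proof}
(1). The sum $\Omega=\Omega_s+\Omega_t$ is a power series with constant term $H$.
We have $\varepsilon H=0$, and $n-H$ is invertible for $n\geq1$. So
$\theta F=F\Omega$ has a unique power series solution $F$ with coefficients in the
completion of $\cN$ and $F(0,0)=\varepsilon$. By flatness, $E=\theta_sF-F\Omega_s$
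also satisfies $\theta E=E\Omega$. It is a sum of homogeneous rational functions of
degrees $\geq0$, and its term of degree $0$ vanishes because
$\varepsilon S_0=\varepsilon D=0$. Hence $E=0$. Put $f(s,t)=\langle F,f\rangle$.

(2). If $\varepsilon X=0$, the solution of $\theta_tG=G(X+\frac{t}{t-1}Y)$ with
$G(0)=\varepsilon$ is $\sum_\bk\varepsilon e_\bk(X,Y)\Li_\bk(t)$. Apply this to
$F(0,t)$ with $(X,Y)=(T_0+D,T_1)$, and to $F(t,t)$ with $(X,Y)=(H,S_1+T_1)$.

(3). This is the usual argument for iterated integrals (cf.\ \cite{Ch}). By (1), the
kernel is stable under differentiation. Suppose it is not zero. Choose a nonzero
element whose top degree $n$ is minimal, and whose top component involves as few
vectors as possible from a fixed basis of $\cB_n$. Scale it so that one of these
vectors has coefficient $1$. By minimality its derivatives vanish in
$\Q(s,t)\otimes\cB$. So its top component is some $f\in\cB_n\setminus\{0\}$, and
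clearly $n>0$. In degree $n-1$ we find that
\[
S_0f\,\frac{ds}{s}+T_0f\,\frac{dt}{t}+Df\,\frac{d(s-t)}{s-t}
+S_1f\,\frac{ds}{s-1}+T_1f\,\frac{dt}{t-1}
\]
is the differential of an element of $\Q(s,t)\otimes\cB_{n-1}$. Its residues vanish,
so all five generators kill $f$. As $\varepsilon$ generates $\cN$, this gives $f=0$,
a contradiction.
\end{proof}

\section{$\GARI_\yb$ and $\ASTR$}
In \S\ref{ss:pairs} we let $\cY$ act on pairs of polylogarithms and prove
Theorem \ref{thm:dual}. In \S\ref{ss:main} we use it to compare \eqref{eq:main}
with the pentagon equation.

\subsection{Pairs of polylogarithms}\label{ss:pairs}
\begin{defn}
Put $\cP=\{(a,b)\in\cB^2\mid a-b\in\cB_\Delta\}$. For $k\geq1$ define
\begin{align*}
\rho_{1,k}(a,b)&=\bigl(-(S_1+D)S_0^{k-1}a,\ -S_1S_0^{k-1}a\bigr),\\
\rho_{2,k}(a,b)&=\bigl(-T_1T_0^{k-1}b,\ -(T_1+D)T_0^{k-1}b\bigr),\\
\rho_{3,k}(a,b)&=\bigl(-T_1H^{k-1}(a-b),\ S_1H^{k-1}(a-b)\bigr).
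\end{align*}
Put $\rho_i(u)=1+\sum_k\rho_{i,k}u^{-k}$ and
$e(a,b)=\langle\varepsilon,a\rangle=\langle\varepsilon,b\rangle$.
\end{defn}

By the properties of $\cB_\Delta$, the operator $\rho_{i,k}$ preserves $\cP$. It
lowers the degree by $k$. The Hilbert series of $\cP$ is
\begin{equation}\label{eq:hilb}
2\,\frac{1-z}{1-3z}-\frac{1-z}{1-2z}=h(z).
\end{equation}
Exchanging the strands $1$ and $2$ exchanges $s$ with $t$, $S_j$ with $T_j$, $a$ with
$b$ and $\rho_1$ with $\rho_2$, and it fixes $\rho_3$. We call this \emph{the symmetry}.

For $\mu=(a,b)\in\cP$ put
\[
P_\mu=\frac1{t-s}\Bigl(\frac{ta}{1-t}-\frac{sb}{1-s}\Bigr),\qquad
Q_\mu=\frac1{t-s}\Bigl(\frac{a}{1-t}-\frac{b}{1-s}\Bigr).
\]
These are power series by Lemma \ref{lem:B}(2), and
\begin{equation}\label{eq:ab}
\begin{gathered}
a=(1-t)(P_\mu-sQ_\mu),\qquad b=(1-s)(P_\mu-tQ_\mu),\\
a-b=(t-s)(Q_\mu-P_\mu).
\end{gathered}
\end{equation}
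Let $P_{n,m}(\mu)$ and $Q_{n,m}(\mu)$ be their coefficients of $s^nt^m$. These are
linear forms on $\cP$, and $P_{0,0}=e$.

\begin{lem}\label{lem:walls}
For all $n,m\geq0$ we have
\begin{gather*}
Q_{n,m}=P_{n,m}\,\rho_3(n+m+1),\\
P_{n+1,m}=Q_{n,m}\,\rho_1(n+1),\qquad P_{n,m+1}=Q_{n,m}\,\rho_2(m+1).
\end{gather*}
\end{lem}

\begin{proof}
We have $(1-t)Q_\mu=\frac{b-a}{s-t}-\frac{b}{s-1}$. Apply this to $\rho_{1,k}\mu$.
Then Lemma \ref{lem:B}(1) gives
\[
\theta_s(S_0^{k-1}a)=S_0^ka+s(1-t)Q_{\rho_{1,k}\mu}.
\]
Take the coefficient of $s^{n+1}$ and iterate over $k$. Since $S_0^ka=0$ for large
$k$, the coefficient of $s^{n+1}$ in $a$ equals the coefficient of $s^n$ in
$(1-t)\sum_k(n+1)^{-k}Q_{\rho_{1,k}\mu}$. With \eqref{eq:ab}, this is the formula for
$P_{n+1,m}$. The formula for $P_{n,m+1}$ follows by the symmetry. Likewise
\[
\theta\bigl(H^{k-1}(a-b)\bigr)=H^k(a-b)+(t-s)P_{\rho_{3,k}\mu}.
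\]
Take the homogeneous part of degree $n+m+1$, iterate over $k$, and divide by $t-s$.
This gives the formula for $Q_{n,m}$.
\end{proof}

\begin{thm}\label{thm:dual}
The assignment $r_{i,k}\mapsto\rho_{i,k}$ makes $\cP$ a left $\cY$-module, and the
pairing $(y,\mu)\mapsto e(y\mu)$ between $\cY_n$ and $\cP_n$ is perfect for every $n$.
In particular the Hilbert series of $\cY$ is $h(z)$.
\end{thm}

\begin{proof}
Put $\Theta(u,v)=\rho_1(u)\rho_3(u+v)\rho_2(v)-\rho_2(v)\rho_3(u+v)\rho_1(u)$.
Computing $P_{n+1,m+1}$ from $Q_{n,m}$ in two ways by Lemma \ref{lem:walls}, we get
\[
Q_{n,m}\,\Theta(n+1,m+1)=0\qquad(n,m\geq0).
\]
Fix $\mu\in\cP$. Multiply $\Theta(u,v)\mu$ by a power of $uv(u+v)$ and write the
result as $\sum_jg_j(u-1,v-1)\mu_j$, with linearly independent polynomials $g_j$ and
$\mu_j=(a_j,b_j)\in\cP$. Then $\sum_jg_j(\theta_s,\theta_t)Q_{\mu_j}=0$. Here
$Q_{(a,b)}=\alpha a+\beta b$ with
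\[
\alpha=\frac{1}{(1-t)(t-s)},\qquad\beta=\frac{-1}{(1-s)(t-s)}.
\]
Suppose that some $\mu_j$ is nonzero, and let $\bar a_j,\bar b_j$ be the components
in the highest degree that occurs. Differentiating an element of $\cB$ lowers its
degree. So Lemma \ref{lem:B}(3) gives
\begin{equation}\label{eq:top}
\sum_j\bigl(g_j(\theta_s,\theta_t)\alpha\bigr)\otimes\bar a_j
+\sum_j\bigl(g_j(\theta_s,\theta_t)\beta\bigr)\otimes\bar b_j=0.
\end{equation}

Let $g$ be a nonzero polynomial with leading term $c(\theta_s)\theta_t^l$ in
$\theta_t$. The coefficient of $(1-t)^{-l-1}$ in $g(\theta_s,\theta_t)\alpha$ is
$l!\,c(\theta_s)\frac1{1-s}=l!\sum_{n\geq0}c(n)s^n\neq0$. Thus $g\alpha$ has a pole
along $t=1$, while no derivative of $\beta$ has one. The same holds with the roles
exchanged along $s=1$. So the functions $g_j\alpha$ and $g_j\beta$ are linearly
independent, and \eqref{eq:top} is a contradiction. Therefore $\Theta(u,v)=0$. Its
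homogeneous components in $(u,v)$ are the relations of $\cY$, so $\cP$ is a
$\cY$-module.

Suppose that $e(y\mu)=0$ for all $y\in\cY$. By Lemma \ref{lem:walls}, all
$P_{n,m}(\mu)$ and $Q_{n,m}(\mu)$ vanish. Then $\mu=0$ by \eqref{eq:ab} and
Lemma \ref{lem:B}(3). So $\cP_n$ injects into the dual of $\cY_n$. By
\eqref{eq:hilb} and Lemma \ref{lem:Y}(2), it is the whole dual.
\end{proof}

\subsection{The comparison theorem}\label{ss:main}
For $\varphi\in K\lla f_0,f_1\rra$ with constant term $1$, let
\[
A=\varphi(T_0+D,T_1)\,\varphi(S_0,S_1+D),\qquad
A'=\varphi(S_0+D,S_1)\,\varphi(T_0,T_1+D).
\]
Thus $A$ is the left-hand side of \eqref{eq:pent}, and $A'$ is its image under the
symmetry.

\begin{prop}\label{prop:sides}
For $\mu=(a,b)\in\cP$ we have
\[
e\bigl(\varphi[R_3R_2]\varphi[R_1]\mu\bigr)=\langle\varepsilon A,a\rangle,\qquad
e\bigl(\varphi[R_3R_1]\varphi[R_2]\mu\bigr)=\langle\varepsilon A',b\rangle.
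\]
\end{prop}

\begin{proof}
Write $R_3R_2=1+\sum w_ku^{-k}$ and $w_\bk=w_{k_1}\cdots w_{k_d}$. By
Lemma \ref{lem:walls}, $P_{0,m}=e\circ(R_3R_2)(1)\cdots(R_3R_2)(m)$. Hence
\[
a(0,t)=(1-t)\sum_mP_{0,m}(\mu)t^m=\sum_\bk e(w_\bk\mu)\Li_\bk(t).
\]
Compare this with Lemma \ref{lem:B}(2). Since $\varepsilon(T_0+D)=0$, we obtain
\[
e\bigl(\varphi[R_3R_2]\mu\bigr)=\langle\lambda,a\rangle,\qquad
\lambda=\varepsilon\varphi(T_0+D,T_1).
\]
We apply this to $\varphi[R_1]\mu$, whose first component is
$\sum_\bk Z_\varphi(\bk)e_\bk(S_0,S_1+D)a$. Since $S_0$ commutes with $T_0+D$ and
$T_1$, we have $\lambda S_0=0$. So that sum may be replaced by $\varphi(S_0,S_1+D)a$.
This proves the first formula, and the symmetry gives the second.
\end{proof}

\begin{thm}\label{thm:main}
A series $\varphi\in K\lla f_0,f_1\rra^\dagger$ with constant term $1$ is
Yang--Baxter if and only if
\[
\varphi\in\ASTR(K)\cdot\bigl(1+f_1K[[f_1]]\bigr).
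\]
In particular, $\GARI_\yb$ consists of the products $M\times M_0$, where
$M\in\GARI_{\asbal}$ and $M_0$ is a constant mould with $M_0(\emptyset)=1$.
\end{thm}

\begin{proof}
Multiplying $\varphi$ on the right by $\gamma(f_1)$ multiplies $\varphi[R]$ on the
right by $\gamma(-r_1)$. By Lemma \ref{lem:Y}(1), this does not affect the
Yang--Baxter property. So we assume $\varphi(0,f_1)=1$ and show that the property is
equivalent to $\varphi\in\ASTR(K)$. Let $\pr_1,\pr_2:\cP\to\cB$ be the projections.

\smallskip
\noindent\underline{\sf Step 1:} \emph{Associators are Yang--Baxter.}
Let $\varphi\in\ASTR(K)$ and put
\[
\eta=\varepsilon\varphi(S_0+T_0,S_1+T_1)=\varepsilon\varphi(H,S_1+T_1)
\in\widehat{\cN_\Delta}.
\]
Then $\eta\circ\pr_1=\eta\circ\pr_2$, and we call this linear form $\eta_\cP$. Since
$\varepsilon\varphi(S_0,D)=\varepsilon$, equation \eqref{eq:pent} and its image under
the symmetry give
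\[
\varepsilon A=\eta\,\varphi(D,T_1),\qquad\varepsilon A'=\eta\,\varphi(D,S_1).
\]
The definition of $\rho_{i,1}$ shows that
\begin{align*}
D\pr_1&=(\pr_2-\pr_1)\tau_1,&S_1\pr_1&=-\pr_2\tau_1,&T_1\pr_1&=-\pr_1(\tau_2+\tau_3),\\
D\pr_2&=(\pr_1-\pr_2)\tau_2,&T_1\pr_2&=-\pr_1\tau_2,&S_1\pr_2&=-\pr_2(\tau_1+\tau_3).
\end{align*}
So for every word $X$ in $D,S_1,T_1$ we have $X\pr_i=\pr_1y_1+\pr_2y_2$ with
$y_1,y_2\in\cY^0$ of the same degree as $X$. Hence there are
$c,c'\in\widehat{\cY^0}$ with constant term $1$ such that
\[
\langle\varepsilon A,a\rangle=\eta_\cP(c\mu),\qquad
\langle\varepsilon A',b\rangle=\eta_\cP(c'\mu)
\]
for all $\mu=(a,b)\in\cP$. Put $C=c'^{-1}c$. By Proposition \ref{prop:sides},
$\varphi[R_3R_2]\varphi[R_1]$ and $\varphi[R_3R_1]\varphi[R_2]C$ define the same
linear form on $\cP$. By Theorem \ref{thm:dual} they are equal.

\smallskip
\noindent\underline{\sf Step 2:} \emph{A consequence of the Yang--Baxter property.}
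From now on let $\varphi$ be Yang--Baxter. Let $L$ be the closed subalgebra of
$\widehat{U\mathfrak t}$ generated by $D,S_1,T_1$. The $\tau_i$ act on pairs by
matrices with entries in $L$. So $\pr_2C=c_1\pr_1+c_2\pr_2$ with $c_1,c_2\in L$, and
$c_2$ has constant term $1$. Proposition \ref{prop:sides} gives
\[
\langle\varepsilon A,a\rangle=\langle\varepsilon A',c_1a+c_2b\rangle.
\]
Taking $a=0$ and $b\in\cB_\Delta$, we find $\varepsilon A'c_2\in\widehat{\cN_\Delta}$.
By the symmetry and ($\dagger2$), there are $c\in L$ with constant term $1$ and
$\psi\in K\lla f_0,f_1\rra^\dagger$ such that
\begin{equation}\label{eq:half}
\varepsilon A\,c=\varepsilon\,\psi(H,S_1+T_1).
\end{equation}

\smallskip
\noindent\underline{\sf Step 3:} \emph{$\varphi$ is group-like.}
Apply to \eqref{eq:half} the algebra homomorphism
\[
S_j\mapsto f_j\otimes1,\qquad T_j\mapsto1\otimes f_j,\qquad D\mapsto0.
\]
It sends $A$ to $\varphi\otimes\varphi$, the series $\psi(H,S_1+T_1)$ to
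$\Delta\psi$, and $c$ to a series $\bar c$ in $f_1\otimes1$ and $1\otimes f_1$. So
$(\varphi\otimes\varphi)\bar c\equiv\Delta\psi$ modulo the right ideal generated by
$f_0\otimes1$ and $1\otimes f_0$. By ($\dagger1$) and ($\dagger2$) the congruence is
an equality. Setting $f_0=0$ gives $\bar c=\Delta\gamma$ with $\gamma=\psi(0,f_1)$.
Applying the counit to one factor gives $\psi=\varphi\gamma$. Therefore
$\Delta\varphi=\varphi\otimes\varphi$. The series $\varphi$ has no linear terms,
because it lies in the dagger subalgebra and $\varphi(0,f_1)=1$.

\smallskip
\noindent\underline{\sf Step 4:} \emph{The pentagon equation.}
Equation \eqref{eq:half} now says
\[
\varepsilon A=\varepsilon\varphi(H,S_1+T_1)\,c_0,\qquad
c_0=\gamma(S_1+T_1)\,c^{-1}\in L.
\]
We have $L=K\lla S_1,T_1\rra+DL$ and $\cN_\Delta D=0$. So we may replace $c_0$ by an
element of $K\lla S_1,T_1\rra$.

Modulo the ideal $\mathfrak f$, the group-like element $A$ is congruent to
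$\varphi(S_0,D)$. Hence $A=\varphi(S_0,D)A_1$, where $A_1\in K\lla H,S_1,T_1\rra$ is
group-like without linear terms, and $\varepsilon A=\varepsilon A_1$. By
\eqref{eq:N}, $A_1$ and $\varphi(H,S_1+T_1)c_0$ agree modulo the right ideal
generated by $H$. Both lie in the dagger subalgebra with respect to $H$, so they are
equal. Since $D$ commutes with $H$ and $S_1+T_1$, we also have
$\varphi(H,S_1+T_1)=\varphi(S_0+T_0,S_1+T_1)$. Thus
\[
A=\varphi(S_0,D)\,\varphi(S_0+T_0,S_1+T_1)\,c_0.
\]
Finally forget the strand $0$, that is, set $S_0=T_0=0$. This fixes $c_0$ and turns
the last equation into $\varphi(D,T_1)=c_0$. So \eqref{eq:pent} holds.
\end{proof}

\begin{rem}
Taking for $K$ the dual numbers gives the Lie algebra version. Let
$\psi\in\Q\lla f_0,f_1\rra^\dagger$ satisfy $\psi(0,f_1)=0$, and define $\psi[R]$ by
\eqref{eq:bracket} without the term $1$. Then $\psi$ is a Lie series satisfying the
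linearized pentagon equation if and only if
$\psi[R_3R_2]+\psi[R_1]-\psi[R_3R_1]-\psi[R_2]$ lies in $\widehat{\cY^0}$.
\end{rem}

\section{Relations among multiple zeta values}
In \S\ref{ss:motivic} we deduce that \eqref{eq:main} is a complete system of
motivic relations. In \S\ref{ss:stuffle} and \S\ref{ss:drop} we apply it to two
explicit solutions of \eqref{eq:YB}. Both are built from the free algebra
$W=\Q\langle y_1,y_2,\dots\rangle$, with $y_k$ of degree $k$, and the series
$Y(u)=1+\sum_ky_ku^{-k}$.

\subsection{Motivic multiple zeta values}\label{ss:motivic}
Take the polynomial ring over $\Q$ in symbols $Z(\bk)$, one for each nonempty index.
Let $\mathcal Z^\yb$ be its quotient by the $Z(1,\dots,1)$ and by the coordinates in
$\cY_n/\cY^0_n$ $(n\geq1)$ of
\[
Z[R_2]^{-1}Z[R_3R_1]^{-1}Z[R_3R_2]\,Z[R_1].
\]

\begin{cor}\label{cor:motivic}
Sending $Z(\bk)$ to the shuffle-regularized motivic MZV $\zeta^{\mathfrak m}(\bk)$
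defines an isomorphism from $\mathcal Z^\yb$ onto the algebra of motivic MZVs.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and ($\dagger2$), the graded algebra $\mathcal Z^\yb$
represents the functor $\ASTR$. Motivic MZVs satisfy the associator relations, so the
map is well defined, and it is surjective. Its target has Hilbert series
$1/(1-z^2-z^3)$ by \cite{B}.

The indecomposables of $\mathcal Z^\yb$ are dual to the Lie solutions of the
linearized pentagon equation. By \cite{F10}, these form the sum of $\Q[f_0,f_1]$, the
line spanned by the bracket, and the Grothendieck--Teichm\"uller Lie algebra. By
\cite{O} (see also \cite[Theorem 1.1]{W}), the dimension of the latter in each degree
is at most that of the free Lie algebra with one generator in each odd degree
$\geq3$. So the Hilbert series of $\mathcal Z^\yb$ is at most
\[
\frac1{1-z^2}\cdot\frac1{1-z^3-z^5-\cdots}=\frac1{1-z^2-z^3},
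\]
and the map is bijective.
\end{proof}

\subsection{The harmonic product}\label{ss:stuffle}
The harmonic coproduct on $W$ is given by $\Delta_*Y(u)=Y(u)\otimes Y(u)$. For
$R_2=1$, equation \eqref{eq:YB} says that the coefficients of $R_1$ commute with
those of $R_3$. The universal such solution is $R_1=Y\otimes1$, $R_3=1\otimes Y$.
This case recovers the theorem of \cite{F11} that associators satisfy the
regularized harmonic product relation.

\begin{cor}\label{cor:stuffle}
Let $\varphi\in\ASTR(K)$ and $\gamma=\varphi[\exp(y_1/u)]\in K[[y_1]]$. Then
$\varphi[Y]\gamma^{-1}$ is group-like for $\Delta_*$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives
$\varphi[Y]\otimes\varphi[Y]=\Delta_*(\varphi[Y])\,C$, where $C$ is a series in
$y_1\otimes1$ and $1\otimes y_1$. The substitution $Y(u)\mapsto\exp(y_1/u)$ is a
bialgebra endomorphism of $W$ fixing $y_1$. Applying it to both factors, we find
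$C=\Delta_*(\gamma)^{-1}(\gamma\otimes\gamma)$, and the claim follows.
\end{proof}

\subsection{The drop-one relations}\label{ss:drop}
For $N\geq1$ put
$\zeta_N(\bk)=\sum_{0<n_1<\dots<n_d<N}n_1^{-k_1}\cdots n_d^{-k_d}$. Following
\cite{HMSW}, for an index with $k_d\geq2$ put
\[
\zeta^\diamond_N(\bk)=\sum_{I\subset\{i\,\mid\,k_i=1\}}\ \sum_{n_1,\dots,n_d}\
\prod_{i\in I}\frac1{N-n_i}\prod_{i\notin I}\frac1{n_i^{k_i}}.
\]
The inner sum runs over $0<n_i<N$, with $n_i\leq n_{i+1}$ for $i\in I$ and
$n_i<n_{i+1}$ otherwise. It is proved in \cite[\S2]{HMSW} that
\begin{equation}\label{eq:HMSW}
\zeta^\diamond_N(\bk)=\zeta_N(\mathcal D(\bk))\qquad(N\geq1),
\end{equation}
where $\mathcal D(\bk)$ is a $\Z$-linear combination, given by an explicit recursion,
of indices with all entries $\geq2$. The limit $N\to\infty$ gives the \emph{drop-one
relations} $\zeta(\bk)=\zeta(\mathcal D(\bk))$ for real MZVs.

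\begin{cor}\label{cor:drop}
Every $\varphi\in\ASTR(K)$ satisfies $Z_\varphi(\bk)=Z_\varphi(\mathcal D(\bk))$
whenever $k_d\geq2$. Hence the drop-one relations are motivic, and each such
$\zeta^{\mathfrak m}(\bk)$ is a $\Z$-linear combination of motivic MZVs with all
entries $\geq2$.
\end{cor}

\begin{proof}
Put $J(v)=(1-y_1/v)^{-1}$. The recursion
\[
y_k'=y_k+z^{-1}\bigl(y_k'y_1-y_1'y_k+y_{k+1}'-y_{k+1}\bigr)\qquad(k\geq1)
\]
has a unique solution in $W[[z^{-1}]]$. The coefficient of $z^{-j}$ in $y_k'$ has
degree $k+j$, and $y_k'=y_k+z^{-1}[y_k,y_1]+\cdots$. Let $\sigma_z$ be the algebra
homomorphism $y_k\mapsto y_k'$. The recursion says that
$\sigma_z(Y(u))(z-u-y_1)=(z-u-y_1')Y(u)$, that is,
\begin{equation}\label{eq:refactor}
\sigma_{u+v}\bigl(J(v)Y(u)\bigr)=Y(u)J(v).
\end{equation}
Define operators on $W$, written on the right, by
\[
x\cdot R_1(u)=xY(u),\qquad x\cdot R_2(u)=xJ(u)^{-1},\qquad
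x\cdot R_3(u)=J(u)\,\sigma_u(x).
\]
By \eqref{eq:refactor} they satisfy \eqref{eq:YB}.

For this solution, each of $\tau_1$, $-\tau_2$ and $\tau_3$ is right multiplication
by $y_1$. So $\varphi[R_2]C$ is right multiplication by a series $\gamma(y_1)$ with
constant term $1$. Moreover $1\cdot R_3(u)R_2(u)=1$. Applying \eqref{eq:main} to the
vector $1$, we obtain
\begin{equation}\label{eq:vac}
\varphi[Y]=\bigl(1\cdot\varphi[R_3R_1]\bigr)\,\gamma(y_1).
\end{equation}
Write $R_3R_1=1+\sum w_lu^{-l}$. For $k_d\geq2$, let $c_{\bk,\bl}$ be the coefficient
of $y_{k_1}\cdots y_{k_d}$ in $1\cdot w_{l_1}w_{l_2}\cdots$. This word does not end in
$y_1$, so \eqref{eq:vac} gives $Z_\varphi(\bk)=\sum_\bl c_{\bk,\bl}Z_\varphi(\bl)$.

It remains to identify the $c_{\bk,\bl}$. By \eqref{eq:refactor} and induction on $N$,
\[
1\cdot(R_3R_1)(1)\cdots(R_3R_1)(N-1)=J(N-1)Y(1)\,J(N-2)Y(2)\cdots J(1)Y(N-1).
\]
The coefficient of $y_{k_1}\cdots y_{k_d}$ is $\sum_\bl c_{\bk,\bl}\zeta_N(\bl)$ on
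the left and $\zeta^\diamond_N(\bk)$ on the right. The sequences $(\zeta_N(\bl))_N$
are linearly independent, because the $\Li_\bl$ are. So \eqref{eq:HMSW} shows that
$\sum_\bl c_{\bk,\bl}\,\bl=\mathcal D(\bk)$.
\end{proof}

\end{document}
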